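\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Minimax Estimation of MIMO Channel Capacity\\ from Noisy Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of an $n\times m$ MIMO channel is to be estimated from $L$ noisy measurements. We determine how accurately this can be done, with no assumption on the rank or the norm of the channel matrix. The answer changes at $n=mL^2$. For all $n\le mL^2$ we find the minimax mean square error up to absolute constants. For a square channel measured once, the error in the total capacity has minimax mean square $(1+o(1))\ln\ln n$. When $n$ and $m$ grow proportionally and $n/(mL^2)$ tends to a limit above one, the minimax error grows as a power of $n$, and the exponent is shown to be an extremal harmonic measure. We also treat measurements with random phase off-sets and drifts. If $n/m$ stays below a constant less than one, these cost only a constant factor, for every $L$.
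\end{abstract}

\section{Introduction}
A channel sounder returns an information-plus-noise matrix, while the capacity is a nonlinear function of the singular values of the information part alone. If few measurements are taken before the channel changes, the noise cannot be averaged out, and some form of deconvolution is needed.

Ryan and Debbah~\cite{RD} approached this problem by deconvolving the first four moments. Their main theorems give asymptotically unbiased capacity estimators for channels of rank at most four, when the number $n$ of receive antennas is fixed and the number $m$ of transmit antennas (or, without phase impairments, the number $L$ of measurements) tends to infinity. Ryan, Masucci, Yang and Debbah~\cite{RMYD} extended the moment method to all orders, and obtained an unbiased estimator of the determinant in the capacity formula. Vallet and Loubaton~\cite{VL} gave a consistent estimator with $n$ and $m$ growing proportionally; see~\cite{KCND} for a model with interference. In related matrix models, Tarrago~\cite{Tar} and Deitmar~\cite{Dei} estimate a Stieltjes transform at a rate close to $1/n$ in a region away from the spectrum. The closest minimax results are those of Th\'epaut and Verzelen~\cite{TV} on Schatten norms, which do not give the rate for the capacity.

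In this paper we remove the rank restriction and prove upper and lower bounds on the mean square error, uniformly over all channel matrices. Without phase impairments, the bounds match up to absolute constants for all $n\le mL^2$, and they match in the exponent beyond this threshold. To our knowledge the threshold, the $\ln\ln n$ law and the exponent have not been established before.

Several ingredients are borrowed. Estimating a smooth approximant without bias is a classical device~\cite{LNS}, used for matrices in~\cite{TV}. We count Gaussian pairings by permutations as in~\cite{HT}. The region which determines the exponent is a rectangular version of Biane's subordination domain~\cite{Bia}. The lower bounds use cycles, which govern likelihood ratios in spiked models~\cite{BM}, together with a penalization argument of Ekeland's type~\cite{Eke}.

Section~\ref{problem} formulates the problem, and section~\ref{framework} collects the tools. Section~\ref{estimators} defines the estimators, states the theorems and explains what remains open. All proofs are in the appendices. We write $(\cdot)^H$ for the conjugate transpose, $\Tr$ for the non-normalized trace and $\C^+$ for the open upper half-plane. A standard Gaussian matrix has i.i.d.\ circular complex Gaussian entries of variance one. Unless stated otherwise, $\lesssim$ and $\asymp$ hide absolute constants.

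\section{Statement of the problem}\label{problem}
As in~\cite{RD}, an unknown $H\in\C^{n\times m}$ is observed for $l=1,\dots,L$ through one of the models
\begin{align}
\hat H_l&=H+\sigma X_l,\label{model1}\\
\hat H_l&=D_l^rHD_l^t+\sigma X_l.\label{model2}
\end{align}
The $X_l$ are independent standard Gaussian matrices, $\sigma$ is known, and the diagonal matrices $D_l^r,D_l^t$ carry independent uniform phases. The capacity per receive antenna is
\[
C=\frac1n\log_2\det\Big(I+\frac{1}{m\sigma^2}HH^H\Big).
\]
We measure the error in the total capacity, in nats. For model $j\in\{1,2\}$ the minimax risk is
\[
\cR_j=\inf_{\hat C}\ \sup_{H\in\C^{n\times m}}\ (n\ln2)^2\,\E(\hat C-C)^2 .
\]

Put $p=\min(n,m)$ and $q=\max(n,m)$. In model (\ref{model1}) the mean of the observations is sufficient. After scaling, and transposing if necessary, we observe a single $p\times q$ matrix $Y=A+X$ with $X$ standard Gaussian, and must estimate
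\begin{equation}\label{reduced}
F(A)=\ln\det(I+AA^H/t),\qquad t=mL .
\end{equation}
The decisive parameter is
\[
\theta=t/\sqrt{pq}=L\sqrt{m/n}.
\]
Our analysis of (\ref{reduced}) allows any $t>0$, so it also covers the capacity at a signal to noise ratio other than that of the measurement.

\section{Framework for Gaussian deconvolution}\label{framework}
Let $\cA=\left(\begin{smallmatrix}0&A\\A^H&0\end{smallmatrix}\right)$, and define $\mathcal Y,\mathcal Z$ from matrices $Y,Z$ in the same way. The indices of $\cA$ are of two \emph{types}: the $p$ rows and the $q$ columns of $A$. An \emph{edge} is an ordered pair $e$ of indices of opposite type. We write $\partial_e$ for differentiation with respect to the entry $e$ of $\cA$, treating $A$ and $A^H$ as independent variables. The following is Parseval's identity for Hermite expansions~\cite{Jan}.

\begin{proposition}\label{parseval}
Let $T(A+X)$ be square integrable for every $A$. Then $g(A)=\E T(A+X)$ is the restriction to $B=A^H$ of an entire function $g(A,B)$, and
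\[
\Var T=\sum_{k\ge1}\frac{\|\partial^kg\|^2}{k!},\qquad
\|\partial^kg\|^2=\sum_{e_1,\dots,e_k}|\partial_{e_1}\cdots\partial_{e_k}g|^2 .
\]
The $k$th term is the second moment of the component of $T$ in the $k$th Wiener chaos.
\end{proposition}

Conversely, let $g$ be a polynomial or an entire function of exponential type, and let $Z$ be an independent copy of $X$. Then $\E_Z\,g(\mathcal Y+\ii\mathcal Z)$ is an unbiased estimator of $g(\cA)$, since the real coordinates of $X$ and $Z$ combine into circular Gaussians.

By unitary invariance we compute with $A$ diagonal, with entries $\sqrt{x_1},\dots,\sqrt{x_p}$. For $i\le p$, row $i$ and column $i$ form \emph{site} $i$. Each of the other $q-p$ columns is a \emph{null site}. Functions of $\cA$ are block diagonal with respect to the sites. Throughout, $\zeta=\omega^2$. The blocks of $G=(\omega-\cA)^{-1}$ are
\begin{equation}\label{blocks}
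\frac1{\zeta-x_i}\begin{pmatrix}\omega&\sqrt{x_i}\\ \sqrt{x_i}&\omega\end{pmatrix}\quad\text{at site }i,\qquad \frac1\omega\quad\text{at a null site}.
\end{equation}

For a finite measure $\nu$ on $[0,\infty)$, of mass $|\nu|$, and a number $\nu_*\ge0$, define
\begin{equation}\label{abd}
a=\int\frac{|\zeta|\,d\nu(x)}{|\zeta-x|^2},\qquad b=a+\frac{\nu_*}{|\zeta|},\qquad d=\int\frac{x\,d\nu(x)}{|\zeta-x|^2},\qquad
M=\begin{pmatrix}d&a\\b&d\end{pmatrix}.
\end{equation}
The eigenvalues of $M$ are $\lambda=d+\sqrt{ab}$ and $\lambda_-=d-\sqrt{ab}$. We write $\lambda_A$ for $\lambda$ when $\nu=\sum_i\delta_{x_i}$ and $\nu_*=q-p$. These quantities are unchanged if $\zeta$, the $x_i$, and the weights $\nu,\nu_*$ are all divided by $\sqrt{pq}$. In these \emph{normalized units}, $t$ becomes $\theta$, and with $c=p/q$ we have $|\nu|=\sqrt c$ and $\nu_*=c^{-1/2}-c^{1/2}$.

\begin{definition}\label{defgamma}
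For $\omega\in\C^+$, let $h_\nu(\omega)$ be the probability that planar Brownian motion started at $\omega$ reaches $\R$ before it reaches $\{\omega'\in\C^+:\lambda(\omega')\le1\}$. For $0<\theta<1$ and $0<c\le1$, take $\nu_*=c^{-1/2}-c^{1/2}$ and set
\[
\gamma(\theta,c)=\sup_{|\nu|\le\sqrt c}h_\nu(\ii\sqrt\theta).
\]
\end{definition}

\begin{proposition}\label{domain}
Write $\omega=\xi+\ii y\in\C^+$. Then $\lambda\le\sqrt{|\nu|(|\nu|+\nu_*)}/y^2$, and $\lambda$ is strictly decreasing in $y$ if $\nu\ne0$. In the setting of definition~\ref{defgamma}, there is a continuous even function $v:\R\to[0,1]$ with $\{\lambda<1\}=\{y>v(\xi)\}$ and $\{\lambda>1\}=\{0<y<v(\xi)\}$. The function $h_\nu$ is continuous and nonincreasing in $y$, and
\begin{equation}\label{gammabounds}
1-\frac4\pi\arctan\sqrt\theta\ \le\ \gamma(\theta,c)\ \le\ 1-\sqrt\theta .
\end{equation}
\end{proposition}
The proof is in appendix~\ref{appdomain}. The two sides of (\ref{gammabounds}) are positive and differ by a factor of at most $\pi/2$.

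\section{New estimators for channel capacity}\label{estimators}
\subsection{The band-limited estimator}
Since $\ln(1+s^2/t)=2\int_0^\infty e^{-\sqrt tu}(1-\cos su)\,du/u$, we have
\begin{equation}\label{laplace}
F(A)=\int_0^\infty e^{-\sqrt tu}\big(p+q-\Tr e^{\ii u\cA}\big)\frac{du}u .
\end{equation}
We discard the high frequencies and estimate the rest without bias.

\begin{definition}\label{defband}
The band-limited estimator with cut-off $\Lambda\ge1$ is
\[
T_\Lambda(Y)=\int_0^{\Lambda/\sqrt t}e^{-\sqrt tu}\big(p+q-\E_Z\Tr e^{\ii u\mathcal Y-u\mathcal Z}\big)\frac{du}u .
\]
Unless stated otherwise, $\Lambda=\ln(20p\max(\theta,1))$.
\end{definition}

\begin{theorem}\label{thm1}
For all $n,m,L$ with $n\le mL^2$, that is, with $\theta\ge1$,
\[
\cR_1\asymp\frac p{mL}+S,\qquad\text{where}\quad S=\sum_{1\le k\le\ln(3p)}\frac{\theta^{-2k}}k .
\]
Moreover, $\cR_1/S\to1$ along every sequence on which $S\to\infty$. Both statements are attained by $T_\Lambda$. In particular, for $n=m$ and $L=1$,
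\[
\cR_1=(1+o(1))\ln\ln n .
\]
\end{theorem}
The upper bound is proved in appendix~\ref{appband} and the lower bound in appendix~\ref{applower}.

\subsection{The determinant based estimators}
Let $D_A(\omega)=\det(I-AA^H/\zeta)$, so that $F(A)=\ln D_A(\ii\sqrt t)$. With $e_k$ the $k$th elementary symmetric function of the eigenvalues of $YY^H$, its unbiased estimator is
\[
\hat D(\omega)=\sum_{k=0}^p(-\zeta)^{-k}\sum_{j=0}^k\frac{(-1)^j}{j!}\,\frac{(p-k+j)!\,(q-k+j)!}{(p-k)!\,(q-k)!}\,e_{k-j}.
\]
Indeed, by the Cauchy--Binet formula, the Laplacian $\sum\partial\bar\partial$ maps $e_k$ to $(p-k+1)(q-k+1)e_{k-1}$. Unbiased estimation of this determinant appears in~\cite{RMYD}. What we need in addition is a bound on the relative error.

\begin{proposition}\label{detvar}
For $\omega\in\C^+$, let $V_k$ be the second moment of the $k$th chaos component of $\hat D/D_A$. Then $V_1=2d$, $V_k\le(k+1)\lambda_A^k$, and $V_k=0$ for $k>2p$. In particular, $\E|\hat D/D_A|^2\le(1-\lambda_A)^{-2}$ if $\lambda_A<1$.
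\end{proposition}

Thus $D_A$ is accessible in the region $\lambda_A<1$. When $\theta<1$, the point of interest may lie outside this region, and has to be reached by analytic continuation.

\begin{definition}\label{deffit}
Use normalized units. A matrix $A'$ is \emph{compatible} with $Y$ if
\[
|\hat D/D_{A'}|(\ii\ln p)>\tfrac12\qquad\text{and}\qquad
\iint_{y\ge1/p,\ |\omega|\le p}(1-\lambda_{A'})_+^2\,|\hat D/D_{A'}|^2\,d\xi\,dy<p^{20}.
\]
The fitted estimator is the supremum of $F(A')$ over compatible $A'$, clipped to $[F(Y)-p^2,F(Y)+p^2]$.
\end{definition}
Compatibility is an open condition, so the supremum is measurable. An empty supremum is $-\infty$.

\begin{theorem}\label{thm2}
Let $p\to\infty$, $p/q\to c\in(0,1]$ and $\theta\to\theta_0\in(0,1)$. Then
\[
\cR_1=p^{2\gamma(\theta_0,c)+o(1)},
\]
and the fitted estimator attains this rate.
\end{theorem}
The upper bound is proved in appendix~\ref{appfit} and the lower bound in appendix~\ref{applower}. In the proportional regime, the root mean square error per antenna is therefore of order $1/n$ for $\theta_0>1$, of order $\sqrt{\ln\ln n}/n$ for $\theta=1$, and $n^{\gamma-1+o(1)}$ for $\theta_0<1$.

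In model (\ref{model2}) the observations cannot be averaged, so we process them separately.

\begin{definition}\label{defphase}
The estimator for model (\ref{model2}) is computed as follows.
\begin{enumerate}
\item With $t=m$, compute $T_\Lambda$ and $\hat D(\ii\sqrt m)$ from each $\hat H_l/\sigma$. Let $\bar T$ and $\bar D$ be their averages over $l$.
\item Estimate $F$ by $\ln\bar D$ clipped to $[\bar T-1,\bar T+1]$, where $\ln\bar D=-\infty$ if $\bar D\le0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm3}
The following holds for model (\ref{model2}).
\begin{enumerate}
\item $\cR_2\ge\cR_1$, with equality if $L=1$.
\item For all $n\le m$ and all $L$,
\[
\frac n{mL}\lesssim\cR_2\lesssim\frac1L\cdot\frac{nm}{(m-n)^2+1}.
\]
Hence $\cR_2\asymp\cR_1\asymp n/(mL)$ for $n\le(1-\delta)m$, with constants depending only on $\delta>0$.
\item If $n\le m$ and $\ln L\le\sqrt n$, then $\cR_2\lesssim L^{-1}\ln\ln(20nL)$.
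\item For any fixed $n$ and $m$, $\cR_2$ is of exact order $1/L$ as $L\to\infty$.
\end{enumerate}
\end{theorem}
Proposition~\ref{detvar} and theorem~\ref{thm3} are proved in appendix~\ref{appdet}.

\subsection{Limitations of the results}
For model (\ref{model2}) with $L\ge2$, our bounds do not match when the dimensions grow with $n/m$ close to or above one. We have not determined the minimax rate in that case. In theorem~\ref{thm2} the exponent is given by a variational formula which we have not solved in closed form, the factor $p^{o(1)}$ is not identified, and the case $p/q\to0$ is not covered. The fitted estimator serves to prove attainability, and we do not claim that it can be computed efficiently.

\section{Conclusion}
Capacity estimation needs no restriction on the rank of the channel. Without phase impairments, the total capacity of a large system can be estimated with bounded error as long as $n/(mL^2)$ stays below one. The mean square error grows like $\ln\ln n$ at the threshold and polynomially beyond it, and no estimator can avoid this. The main open question is the corresponding picture for repeated measurements with random phases when $n\ge m$.

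\appendices

\section{The proof of proposition~\ref{domain}}\label{appdomain}
We may assume $\nu\ne0$. Put
\[
s=a+d=\frac12\int\big(|\omega-\sqrt x|^{-2}+|\omega+\sqrt x|^{-2}\big)d\nu,\qquad e=\nu_*\int|\zeta-x|^{-2}d\nu .
\]
Then $a+d\le|\nu|/y^2$ and $b+d\le(|\nu|+\nu_*)/y^2$. The first claim follows from $\lambda\le\sqrt{(a+d)(b+d)}$.

Next, $\lambda=d+\sqrt{(s-d)^2+e}$, where $s>d$. This expression is strictly increasing in $s$ and nondecreasing in $d$ and $e$. As $y$ grows, $s$ strictly decreases and $d,e$ do not increase. So $\lambda$ is strictly decreasing in $y$. Together with continuity and the bound $\lambda\le y^{-2}$, this gives $v$.

Each point of the graph of $v$ in $\C^+$ is the tip of a vertical ray in $\{\lambda\le1\}$. It is therefore regular, and $h_\nu$ is continuous. If a path reaches $\R$ while staying under the graph, so does any downward translate of it, stopped on $\R$. Hence $h_\nu$ is nonincreasing in $y$.

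Since $v\le1$, we have $h_\nu(\ii y)\le1-y$ for $y<1$. For $\nu=\sqrt c\,\delta_0$ we get $\lambda=|\omega|^{-2}$. Then $h_\nu$ is the harmonic measure of the diameter in the unit half-disc, and $h_\nu(\ii y)=1-\frac4\pi\arctan y$.\hfill$\blacksquare$

\section{The proof of the upper bound in theorem~\ref{thm1}}\label{appband}
Put $\Pi_k=\prod_{j=0}^{k-1}(1+2j/p)$.

\begin{lemma}\label{tensor}
Let $U_j=\varphi_j(\cA)$, $1\le j\le k$, with $|\varphi_j|\le1$ on $\R$. For edges $e_j=(u_j,v_j)$ let $\sT(e_1,\dots,e_k)=\prod_jU_j(v_j,u_{j+1})$, with indices mod $k$. Let $\sT^s$ be the average of $\sT$ over permutations of its arguments. Then
\[
k!\,\|\sT^s\|^2\le k\|\sT\|^2+2k(pq)^{k/2}(\Pi_k-1)\le2k(pq)^{k/2}\Pi_k .
\]
\end{lemma}

\begin{IEEEproof}
Partition $\{1,\dots,k\}$ into $f$ blocks. Let $\Sigma$ be the sum of $|\sT|^2$ over the tuples for which the site of $v_j$ is constant on each block. We first show
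\begin{equation}\label{sigma}
\Sigma\le2(pq)^{k/2}(2/p)^{k-f}.
\end{equation}
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with the row type listed first. The squared moduli of the entries of $U_j$ at a site $i\le p$ are at most the entries of $\alpha I+(1-\alpha)J$, for some $\alpha\in[0,1]$ depending on $i,j$. At a null site they are at most those of the matrix unit $E_{22}$. Sum over the types, and conjugate by $\mathrm{diag}(1,\sqrt c)$, where $c=p/q$. This gives $\Sigma\le\sum\Tr\prod_jQ_j(i_j)$, where the sum is over sites $i_j$ constant on blocks, and
\[
Q_j(i)=\alpha\begin{pmatrix}0&c^{-1/2}\\c^{1/2}&0\end{pmatrix}+(1-\alpha)I\quad(i\le p),\qquad Q_j(i)=\sqrt c\,E_{21}\quad(i\text{ null}).
\]
For a singleton block $\{j\}$ we sum over the site first. The matrix $\sum_iQ_j(i)$ is a convex combination of
\[
\sqrt{pq}\,J\qquad\text{and}\qquad\sqrt{pq}\begin{pmatrix}\sqrt c&0\\1-c&\sqrt c\end{pmatrix}.
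\]
The last $2\times2$ matrix has singular values $1$ and $c$, so the sum has operator norm at most $\sqrt{pq}$. For a block of size $l\ge2$, we bound each factor by its norm and then sum over the site. This contributes at most
\[
pc^{-l/2}+(q-p)c^{l/2}\le2p^{1-l}(pq)^{l/2}\le(2/p)^{l-1}(pq)^{l/2}.
\]
The trace of a $2\times2$ matrix is at most twice its norm, so (\ref{sigma}) follows. The partition into singletons gives $\|\sT\|^2\le2(pq)^{k/2}$.

Now $k!\|\sT^s\|^2=\sum_{\pi}\langle\sT,\sT\circ\pi\rangle$. Let $\varsigma$ be the cyclic shift. The tensor $\sT\circ\pi$ has the same form as $\sT$, with another $k$-cycle $\varsigma'$ in place of $\varsigma$, and each $\varsigma'$ comes from $k$ permutations $\pi$. A tuple contributes to the inner product only if $v_j,u_{\varsigma(j)},u_{\varsigma'(j)}$ lie in one site for every $j$. The site of $v_j$ is then constant on the cycles of $\psi=\varsigma^{-1}\varsigma'$. By the Cauchy--Schwarz inequality on this set of tuples, the inner product is bounded by the right side of (\ref{sigma}), with $f$ the number of cycles of $\psi$. For $\psi=\mathrm{id}$ we use the bound $\|\sT\|^2$ instead. Finally, $\sum_{\psi\in S_k}(2/p)^{k-f(\psi)}=\Pi_k$.
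\end{IEEEproof}

\emph{Bias and variance.} The mean $g$ of $T_\Lambda$ is the integral (\ref{laplace}) stopped at $\Lambda/\sqrt t$. Hence
\begin{equation}\label{bias}
|g-F|\le4pe^{-\Lambda},
\end{equation}
which is at most $1/(5\max(\theta,1))$ for the default cut-off. By Duhamel's formula, $\partial^k\Tr e^{\ii u\cA}$ is $(\ii u)^k$ times an average of tensors $\sT^s$ with $U_j=e^{\ii\tau_j\cA}$, $\tau_j\in\R$. Put $\beta_k=\int_0^\Lambda e^{-u}u^{k-1}du/(k-1)!$. Lemma~\ref{tensor} and the triangle inequality give
\begin{equation}\label{levels}
\frac{\|\partial^kg\|^2}{k!}\le\frac2k\theta^{-k}\Pi_k\beta_k^2,\qquad
\frac{\|\partial^k(F-g)\|^2}{k!}\le\frac2k\theta^{-k}\Pi_k(1-\beta_k)^2 .
\end{equation}
For $k=1$ we also have $\|\partial\Tr e^{\ii u\cA}\|^2\le2pu^2$, so $\|\partial g\|^2\le2p/t$. By proposition~\ref{parseval},
\begin{equation}\label{variance}
\Var T_\Lambda\le\frac{2p}t+2\sum_{k\ge2}\frac{\theta^{-k}}k\Pi_k\beta_k^2 .
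\end{equation}
Since $\beta_k\le\min(1,\Lambda^k/k!)$ and $\Pi_k\le2^kk!$, the series converges for all $\theta$ and $\Lambda$.

\emph{The order of the risk.} Suppose that $\theta\ge1$ and $\Lambda\lesssim\sqrt p$. For a large enough absolute constant $\kappa$ and $k>\kappa\Lambda$,
\begin{equation}\label{tail}
\Pi_k\beta_k^2\le\big[(e\Lambda/k)^2(1+2k/p)\big]^k\le2^{-k}.
\end{equation}
For $k\le\kappa\Lambda$ we have $\Pi_k\le e^{k^2/p}\lesssim1$. Grouping the terms $2j$ and $2j+1$, we obtain
\begin{equation}\label{variance2}
\Var T_\Lambda\lesssim\frac pt+\sum_{1\le j\le\Lambda}\frac{\theta^{-2j}}j .
\end{equation}
For $1\le\theta\le p$ the default cut-off satisfies $\Lambda\lesssim\ln(3p)$, so the risk is $\lesssim p/t+S$. For $\theta>p$ we have $\Lambda\le\ln(20\theta^2)$. The terms $k=2,3$ of (\ref{variance}) are then $\lesssim\theta^{-2}$, and the rest are at most $2\sum_{k\ge4}(2\Lambda^2/\theta)^k/k!\lesssim\theta^{-2}\le S$.

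\emph{The constant.} If $S\to\infty$, then $p\to\infty$ and $\theta\to1$. Let $K=\lfloor\Lambda/2\rfloor$. By (\ref{levels}) and (\ref{tail}), the levels $k>K$ contribute $O(1)$ to the variance. For $k\le K$, Chebyshev's inequality gives $1-\beta_k\le2/\Lambda$, so $\sum_{k\le K}\|\partial^k(F-g)\|^2/k!=O(1)$.

It remains to treat $F=\Tr\log(I-\ii\cA/\sqrt t)$. We have $\partial^kF=-(k-1)!\,(\ii/\sqrt t)^k\sT^s$, with all $U_j=(I-\ii\cA/\sqrt t)^{-1}$. By (\ref{blocks}), $\|\sT\|^2=t^k\Tr M^k$, where $M$ is evaluated at $\zeta=-t$. As $\Pi_K-1=O(K^2/p)$, lemma~\ref{tensor} gives
\[
\sum_{k\le K}\frac{\|\partial^kF\|^2}{k!}\le\sum_{k\le K}\frac{\lambda^k+\lambda_-^k}k+o(1).
\]
Here $\lambda\le1/\theta$ by proposition~\ref{domain}, and $-1\le\lambda_-\le d\le p/(4t)\le1/4$. So $\sum_{k\le K}\lambda_-^k/k\le1$ and $\sum_{k\le K}\lambda^k/k\le S+O(1)$. By the triangle inequality, the root mean square error is at most $\sqrt S+O(1)$.\hfill$\blacksquare$

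\section{The proof of proposition~\ref{detvar} and theorem~\ref{thm3}}\label{appdet}
\emph{Proposition~\ref{detvar}.} We apply proposition~\ref{parseval} to $D_A=\omega^{-p-q}\det(\omega-\cA)$, a polynomial of degree $2p$. A derivative vanishes unless its edges form a type-reversing bijection between two index sets $\mathcal I$ and $\mathcal J$. In that case it equals $\pm D_A\det G_{\mathcal J,\mathcal I}$, by Jacobi's identity.

Suppose $\mathcal I$ has $i_r$ rows and $i_c$ columns, and $\mathcal J$ has $j_r$ rows and $j_c$ columns. The number of such bijections is $\E[\eta_1^{i_r}\bar\eta_1^{j_c}\eta_2^{i_c}\bar\eta_2^{j_r}]$, for independent standard complex Gaussians $\eta_1,\eta_2$. The minor factorizes over the sites. Put $z=\eta_1\bar\eta_2$ and $s=(|\eta_1|^2+|\eta_2|^2)/2$, and let $a_i,d_i$ be the contributions of $x_i$ to $a,d$. Then (\ref{blocks}) gives, with $V_0=1$,
\[
\sum_kV_k\tau^k=\E\Big(1+\frac{\tau\bar z}{|\zeta|}\Big)^{q-p}\prod_{i\le p}\Big[1+\tau a_i(z+\bar z)+2\tau d_is+\frac{\tau^2|z|^2}{|\zeta-x_i|^2}\Big].
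\]
In particular $V_1=2d$. Only monomials with equal powers of $z$ and $\bar z$ have nonzero mean. So we may replace $(z,\bar z)$ by $(\kappa z,\bar z/\kappa)$, where $\kappa=\sqrt{b/a}$. Now use $|z|\le s$ and $|\zeta-x_i|^{-1}\le a_i+d_i$. Coefficientwise in $\tau$, the $i$th bracket is dominated by $\exp(\tau s(a_i\kappa+a_i/\kappa+2d_i))$, and each null factor by $\exp(\tau s/(\kappa|\zeta|))$. The product is therefore dominated by
\[
\exp\big(\tau s(a\kappa+b/\kappa+2d)\big)=\exp(2\tau s\lambda_A).
\]
Since $\E(2s)^k=(k+1)!$, we get $V_k\le(k+1)\lambda_A^k$.\hfill$\blacksquare$

\emph{Theorem~\ref{thm3}.} Data from model (\ref{model1}) can be turned into data from model (\ref{model2}) by applying random phases, so $\cR_2\ge\cR_1$. For $L=1$, replace an estimator $T(Y)$ by the mean of $T(UYV)$ over Haar unitaries $U,V$. By Jensen's inequality this does not increase the maximal risk in model (\ref{model1}). The result depends only on the singular values of $Y$, whose law is the same in the two models. This proves 1). The lower bounds in 2) and 4) then follow from theorem~\ref{thm1}.

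The statistics in step 1 of definition~\ref{defphase} also depend only on singular values. They are i.i.d.\ in $l$, with the law they have in model (\ref{model1}) for $L=1$. If $|\bar T-F|\le1/2$, the error of the final estimator is at most $\min(3/2,|\ln\bar D-F|)\lesssim|\bar De^{-F}-1|$. Otherwise it is at most $3|\bar T-F|\le5|\bar T-\E\bar T|$, because the bias is at most $1/5$. Therefore
\[
\cR_2\lesssim\frac1L\sup_A\Big(\Var T_\Lambda+2d+\sum_{k=2}^{2p}(k+1)\lambda_A^k\Big),
\]
where $\zeta=-m$, so that $d\le p/(4m)$ and $\lambda_A\le\sqrt{n/m}$. The supremum is finite by (\ref{variance}), which proves 4). For $n\le m$, appendix~\ref{appband} bounds $\Var T_\Lambda$, and the supremum is
\[
\lesssim\frac nm\min\big\{(1-\sqrt{n/m})^{-2},\,n^2\big\}\lesssim\frac{nm}{(m-n)^2+1}.
\]
This proves 2). For 3), use $\bar T$ alone with $\Lambda=\ln(20nL)$, and apply (\ref{bias}) and (\ref{variance2}).\hfill$\blacksquare$

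\section{The proof of the upper bound in theorem~\ref{thm2}}\label{appfit}
We use normalized units, and constants may depend on $c$, $\theta_0$ and the compact sets involved. The two-constants theorem~\cite{Ran} is used in this form: for $f$ bounded and holomorphic in a bounded domain, $\ln|f|$ is at most the average of its boundary bounds with respect to harmonic measure.

\emph{The true matrix is compatible.} By proposition~\ref{detvar} and Markov's inequality, the second condition of definition~\ref{deffit} fails for $A$ with probability $O(p^{-18})$. At $\omega=\ii\ln p$ we have $\lambda_A\le\ln^{-2}p$. Gaussian hypercontractivity~\cite{Jan} says that the $L^r$ norm on the $k$th chaos is at most $r^{k/2}$ times the $L^2$ norm. With $r=\ln p$ it gives
\[
\|\hat D/D_A-1\|_r\le\sum_{k\ge1}\sqrt{k+1}\,(\ln p)^{-k/2}=o(1).
\]
So the first condition fails with probability $O(p^{-10})$.

Also, $|F(Y)-F(A)|\le\sqrt{p/t}\,\|X\|_F=O(\|X\|_F)$, with $\|\cdot\|_F$ the Frobenius norm. Hence, outside an event of probability $O(p^{-10})$, $A$ is compatible and $F(A)$ lies in the clipping interval. The error never exceeds $p^2+O(\|X\|_F)$, so this event contributes $o(1)$ to the risk, by the Cauchy--Schwarz inequality.

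It now suffices to show that $|F(A)-F(A')|\le p^{\gamma+o(1)}$ for any sequence of pairs $A,A'$ compatible with a common $Y$. Passing to a subsequence, we may assume that their normalized measures converge vaguely to $\nu$ and $\nu'$, of mass at most $\sqrt c$. The integrands in (\ref{abd}) vanish at infinity. So $\lambda_A$ converges locally uniformly on $\C^+$ to the function $\lambda$ of $\nu$, and similarly for $A'$.

\emph{A bound above the graph.} Let $\Omega=\{y>v(\xi)\}$ be the connected set associated with $\nu$, and let $\phi=\hat D/D_A$. By compatibility and the sub-mean value inequality, $\ln|\phi|\le O(\ln p)$ on compact subsets of $\Omega$ and on $\{y\ge2,\ |\omega|\le p/2\}$. On such sets, for a suitable constant $\kappa$, the function $\kappa\ln p-\ln|\phi|$ is nonnegative and superharmonic. At $\ii\ln p$ it is $O(\ln p)$.

The mean of this function over a disc is at most its value at the centre. Hence a bound for the mean passes to an overlapping disc of comparable size at the cost of a constant factor. Any fixed compact subset of $\Omega$ is reached from $\ii\ln p$ by chains of $O(\ln\ln p)$ such discs. So the $L^1$ norm of $\ln|\phi|$ on it is $(\ln p)^{O(1)}$. The same holds for $A'$ on the set $\Omega'$ associated with $\nu'$.

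Let $\Gamma=\log(D_A/D_{A'})$, which is holomorphic on $\C^+$. Its real part is the difference of the two logarithms just estimated, and it is harmonic. Therefore
\begin{equation}\label{gammasmall}
|\mathrm{Re}\,\Gamma|+|\Gamma'|\le(\ln p)^{O(1)}\quad\text{on compact subsets of }\Omega\cap\Omega'\supset\{y>1\}.
\end{equation}
Since $\Gamma'/\sqrt{pq}\to\int2\omega(\omega^2-x)^{-1}d(\nu-\nu')(x)$, it follows that $\nu=\nu'$ and $\Omega=\Omega'$.

\emph{Continuation.} As $\Gamma'$ is a signed sum of $4p$ terms $1/(\omega-s)$ with $s$ real, $|\Gamma'|\le4p/y$. Fix a small $\delta>0$ and a large $R$, and apply the two-constants theorem to $\Gamma'$ in
\[
\{|\xi|<R,\ \delta<y<v(\xi)+\delta\}.
\]
On the upper boundary (\ref{gammasmall}) holds. Seen from $\ii y$, the lower boundary has harmonic measure at most $h_\nu(\ii y-\ii\delta)$. The harmonic measure of the sides tends to zero as $R\to\infty$, uniformly in $y$, since $v\le1$. Points $\ii y$ with $v(0)+\delta\le y\le2$ are covered by (\ref{gammasmall}) directly. By the monotonicity of $h_\nu$,
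\[
|\Gamma'(\ii y)|\le p^{h_\nu(\ii\sqrt{\theta_0}-2\ii\delta)+o(1)}\qquad(\sqrt\theta\le y\le2).
\]
Finally, $F(A)-F(A')=\mathrm{Re}\,\Gamma(\ii\sqrt\theta)$. Integrate from $2\ii$ to $\ii\sqrt\theta$, let $\delta\to0$, and use the continuity of $h_\nu$.\hfill$\blacksquare$

\section{The proof of the lower bounds in theorems~\ref{thm1} and~\ref{thm2}}\label{applower}
\subsection{Two elementary bounds}
Let $\theta\ge1$. We use Le Cam's method~\cite{Tsy}. If $F$ takes two values at distance $\Delta$ under two priors, and the $\chi^2$ divergence between the resulting laws of $Y$ is bounded by an absolute constant, then $\cR_1\gtrsim\Delta^2$.

First take all singular values equal to $\sqrt t$, or all equal to $\sqrt t+p^{-1/2}$. Then $\chi^2=e^2-1$ and $\Delta\ge p\ln(1+1/\sqrt{pt})\ge\frac12\sqrt{p/t}$.

Next, as for the rank one bound in~\cite{TV}, compare $A=0$ with $A=\sqrt x\,uv^H$, where $x=\sqrt{pq}/2$ and $u,v$ are independent uniform unit vectors. Then
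\[
1+\chi^2=\sum_{k\ge0}\frac{x^{2k}}{\prod_{j<k}(p+j)(q+j)}\le\frac43,\qquad\Delta=\ln\Big(1+\frac1{2\theta}\Big)\ge\frac1{4\theta}.
\]
Thus
\begin{equation}\label{elementary}
\cR_1\gtrsim p/t+\theta^{-2}.
\end{equation}

\subsection{Derivatives along cycles}
Let $T$ have risk at most $\eps^2$ for every $A$, with $\eps>0$. As in appendix~\ref{appdet}, we may assume that $T$ is unitarily invariant. Its mean $g$ satisfies $|g-F|\le\eps$.

Each homogeneous part of $g$ is an invariant polynomial, and hence a polynomial in the coefficients of $\chi(\zeta)=\det(\zeta-AB)$. Therefore $g(A,B)=\mathsf g(\chi)$ for an entire function $\mathsf g$ of these coefficients, obtained by letting $A=[I\ 0]$ and letting $AB$ be the companion matrix of $\chi$.

From now on we use normalized units. Fix a diagonal $A$, with $B=A^H$. If $\rho$ is a rational function such that $\chi\rho$ is a polynomial of degree less than $p$, put
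\[
\ell(\rho)=\frac d{d\tau}\Big|_{\tau=0}\mathsf g\big(\chi\cdot(1-\tau\rho)\big).
\]
The functional $\ell$ is linear, and $\ell(1/(\zeta-x_i))=\partial g/\partial x_i$.

A \emph{visit} to a site consists of an entry index and an exit index in that site. Its weight is the corresponding entry of (\ref{blocks}). A \emph{cycle} of length $k$ is a cyclic sequence of $k$ visits to distinct sites, in which each exit has the type opposite to the next entry. Let $\rho$ be the product of its weights. A cycle has an even number of visits with equal entry and exit, so $\rho$ is a rational function of $\zeta$.

\begin{lemma}\label{cycles}
$\sum_{\text{cycles}}(pq)^{-k/2}|\ell(\rho)|^2\le\eps^2$, where cycles are counted up to rotation.
\end{lemma}
\begin{IEEEproof}
The pairs (exit, next entry) are $k$ distinct edges, and they determine the cycle. Add $\tau_1,\dots,\tau_k$ to these entries of the unnormalized matrix $\cA$. This multiplies $\det(\omega-\cA)$ by $\det(I_k-W)$, where $W_{jl}$ is $\tau_j$ times the entry of $G$ from the end of edge $j$ to the start of edge $l$. The sites are distinct, so $W$ is a weighted cyclic shift. The factor is therefore $1-\tau_1\cdots\tau_k(pq)^{-k/4}\rho$, with the power of $pq$ coming from the change of units. Hence $\partial_{\tau_1}\cdots\partial_{\tau_k}g=(pq)^{-k/4}\ell(\rho)$. Keep only these terms in proposition~\ref{parseval}.
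\end{IEEEproof}

\begin{lemma}\label{base}
Fix a compact interval $\mathcal I\subset[0,\infty)$ of positive length, and prescribe all but $r\ge\sqrt p/2$ of the $x_i$. For large $p$, the $r$ free values can be chosen in $\mathcal I$ so that every subinterval of length $\ln^{-3}p$ contains a free $x_i$ with
\[
\Big|\frac{\partial g}{\partial x_i}-\frac1{\theta+x_i}\Big|\le\frac{\eps\ln^9p}r .
\]
\end{lemma}
\begin{IEEEproof}
Cut $\mathcal I$ into $\lceil\ln^4p\rceil$ cells of length $2\delta$, and assign the free coordinates to the cells as evenly as possible. This defines a cube with centre $x^0$. Minimize $g-F+3\eps\|x-x^0\|_\infty/\delta$ over the cube. The value is at least $2\eps$ on the boundary and at most $\eps$ at $x^0$, so the minimum is interior. At the minimum, the $\ell^1$ norm of the gradient of $g-F$ in the free coordinates is at most $3\eps/\delta$. In each cell, take the coordinate with the smallest partial derivative in modulus.
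\end{IEEEproof}

\begin{lemma}\label{net}
Let $W$ be holomorphic with $|W|\le W_0$ on a fixed neighbourhood of $\mathcal I$. Suppose every subinterval of length $\ln^{-3}p$ contains a point where $|W|\le\eta$. Then $|W|\le2\eta+W_0/p$ on $\mathcal I$ for large $p$.
\end{lemma}
\begin{IEEEproof}
By Bernstein's approximation theorem~\cite{DL}, $W$ is within $W_0/(3p)$ on $\mathcal I$ of a polynomial $P$ of degree $O(\ln p)$. Markov's inequality~\cite{DL} gives $\max_{\mathcal I}|P'|\le O(\ln^2p)\max_{\mathcal I}|P|$. So $\max_{\mathcal I}|P|$ is at most twice the maximum of $|P|$ over the given points.
\end{IEEEproof}

In the rest of the proof, $K=\lceil\ln^2p\rceil$.

\subsection{The lower bound in theorem~\ref{thm1}}
Let $p\to\infty$. All estimates in this subsection are uniform in $q\ge p$ and $\theta\ge1$. Apply lemma~\ref{base} with $\mathcal I=[0,1/4]$, $r=\lfloor\sqrt p\rfloor$, and all other $x_i=0$.

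Consider cycles which alternate between row-to-row and column-to-column visits, at null sites or sites with $x_i=0$. For $k\le K$ there are $(1-o(1))(pq)^k/k$ such cycles of length $2k$, each with $\rho=\zeta^{-k}$. With $a_k=\ell(\zeta^{-k})$, lemma~\ref{cycles} gives
\begin{equation}\label{ak}
\sum_{k\le K}|a_k|^2/k\le(1+o(1))\eps^2 .
\end{equation}
Now take length $2K+2$, and make one of the row-to-row visits at a given free site $i$. There are $(1-o(1))(pq)^{K+1}/p$ such cycles, each with $\rho=\zeta^{-K}/(\zeta-x_i)$. So $|\ell(\rho)|\le\sqrt{2p}\,\eps$ for this $\rho$.

Let $\Psi(z)=\sum_{k\le K}a_kz^{k-1}$. Applying $\ell$ to
\[
\frac1{\zeta-x_i}=\sum_{k\le K}\frac{x_i^{k-1}}{\zeta^k}+\frac{x_i^K}{\zeta^K(\zeta-x_i)}
\]
shows that $|\partial g/\partial x_i-\Psi(x_i)|\le\eps/p$ for every free $x_i$.

By (\ref{ak}), the function $W(z)=\Psi(z)-1/(\theta+z)$ is $O(1+\eps)$ on $|z|\le1/2$. By lemmas~\ref{base} and~\ref{net}, it is at most $(1+\eps)p^{-1/3}$ in modulus on $\mathcal I$. The two-constants theorem in the disc slit along $\mathcal I$ gives $|W|\lesssim(1+\eps)p^{-c_0}$ on $|z|=1/4$, for an absolute $c_0>0$. By Cauchy's estimate, there is an absolute $c_1>0$ such that
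\[
|a_k-(-1)^{k-1}\theta^{-k}|\lesssim(1+\eps)p^{-c_0/2}\qquad(k\le c_1\ln p).
\]
Since $\sum_{k\le c_1\ln p}\theta^{-2k}/k\ge S-O(1)$, (\ref{ak}) yields $\eps^2\ge(1-o(1))S$ whenever $S\to\infty$.

In particular, $\cR_1\ge S/2$ if $S$ exceeds an absolute constant. For smaller $S$ we have $S\lesssim\theta^{-2}$. Together with (\ref{elementary}), this proves the lower bound.\hfill$\blacksquare$

\subsection{The lower bound in theorem~\ref{thm2}}
Fix $\nu$ with $|\nu|\le\sqrt c$, and fix $h$ with $0<h<h_\nu(\ii\sqrt{\theta_0})$. We show that $1+\eps\ge p^{h-o(1)}$. Constants may now depend on $\nu$, $h$, $c$ and $\theta_0$.

\emph{Step 1: the base point.} Let $(-\xi_0,\xi_0)$ be the component of $\{v>0\}$ containing $0$. For $\xi_2<\xi_1<\xi_0$ and small $\delta>0$, put
\[
O=\{(\xi+\ii y)^2:|\xi|<\xi_1,\ |y|<v(\xi)-\delta\},\qquad\mathcal I=[0,\xi_2^2]\subset O .
\]
Use conformal invariance, and let $\xi_2\uparrow\xi_0$ and $\delta\downarrow0$. We see that these parameters can be fixed so that $\mathcal I$ has harmonic measure greater than $h$ in $O\setminus\mathcal I$, seen from $-\theta_0$. The same then holds from $-\theta$ for large $p$.

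On the compact curve $\{y=v(\xi)-\delta,\ |\xi|\le\xi_1\}$ we have $\lambda>1$. This remains true when $\nu$ is replaced by a suitable finitely supported measure $\sum_j\nu_j\delta_{y_j}$, of mass less than $\sqrt c$ and with an atom at $0$, and $\nu_*$ is multiplied by a factor slightly less than one. We use these new weights in (\ref{abd}) from now on. By monotonicity in $y$, we have $\lambda>1$ at every point of $\bar O$ which is not an atom.

Assign the value $y_j$ to $\lceil(1+\delta')\nu_j\sqrt{pq}\rceil$ sites, with $\delta'>0$ so small that a positive fraction of the $p$ sites remain. Choose the remaining values in $\mathcal I$ by lemma~\ref{base}.

\emph{Step 2: words.} The sites with value $y_j$ form a class of weight $\nu_j$. If $\nu_*>0$, the null sites form a class of weight $\nu_*$. A \emph{word} $w$ is a nonempty sequence of visits in which only the class of each site is recorded. It begins with a row entry and ends with a column exit, and each exit has the type opposite to the next entry. Let $\rho_w$ be the product of the weights of the visits, and $\nu_w$ the product of the weights of their classes. Both are multiplicative under concatenation.

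For a finite formal sum $\sff=\sum_w\sff_ww$, put
\[
\rho_\sff=\sum_w\sff_w\rho_w,\qquad\|\sff\|=\sum_k\Big(\sum_{|w|=k}|\sff_w|^2/\nu_w\Big)^{1/2}.
\]
This norm is submultiplicative. Every rational function which vanishes at infinity and has poles only at the atoms is of the form $\rho_\sff$. Indeed, $1/(\zeta-y_j)$ is given by a row-to-row visit to class $y_j$ followed by a column-to-column visit to class $0$.

For large $p$, a word of length $k\le\ln^3p$ is realized by at least $\nu_w(pq)^{k/2}$ choices of distinct sites, and each cycle arises at most $k$ times in this way. So lemma~\ref{cycles} gives $\sum_{|w|=k}\nu_w|\ell(\rho_w)|^2\le k\eps^2$. We may also append a row-to-row visit to a free site $i$ and a column-to-column visit to class $0$. This gives $\sum_{|w|=k}\nu_w|\ell(\rho_w/(\zeta-x_i))|^2\le pq\,\eps^2$. If the words of $\sff$ have length at most $\ln^3p$, the Cauchy--Schwarz inequality therefore gives
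\begin{equation}\label{wordbound}
|\ell(\rho_\sff)|\le\eps\ln^2p\;\|\sff\|,\qquad|\ell(\rho_\sff/(\zeta-x_i))|\le\eps\sqrt{pq}\,\|\sff\|.
\end{equation}

\emph{Step 3: a contraction at each point.} We claim that for each $z\in\bar O$ there are formal sums $\sff,\sk$ with
\begin{equation}\label{contraction}
\rho_\sk(\zeta)=1-(\zeta-z)\rho_\sff(\zeta),\qquad\|\sk\|<1 .
\end{equation}
If $z$ is an atom, take $\rho_\sff=1/(\zeta-z)$ and $\sk=0$. Otherwise, $M$ evaluated at $z$ is the transfer matrix between the types of successive entries. So for a large even $N$,
\[
\Sigma:=\sum_{|w|=N}\nu_w|\rho_w(z)|^2=(M^N)_{11}=\tfrac12(\lambda^N+\lambda_-^N)>1 .
\]
Let $\sk=\Sigma^{-1}\sum_{|w|=N}\nu_w\overline{\rho_w(z)}\,w$. Then $\rho_\sk(z)=1$ and $\|\sk\|=\Sigma^{-1/2}<1$. The function $(1-\rho_\sk)/(\zeta-z)$ vanishes at infinity and has poles only at the atoms, so it is some $\rho_\sff$. This proves the claim.

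If $(\sff,\sk)$ satisfies (\ref{contraction}) at $z$, then $(\sff,\sk+(z'-z)\sff)$ satisfies it at all nearby $z'$. The condition is also convex in the pair. A finite partition of unity therefore gives a family $(\sff_z,\sk_z)$, smooth in $z$ near $\bar O$, which satisfies (\ref{contraction}). It involves finitely many words, it does not depend on $p$, and $\sup_{\bar O}\|\sk_z\|<1$.

\emph{Step 4: continuation of the gradient.} Write $f_z=\rho_{\sff_z}$ and $k_z=\rho_{\sk_z}$, and define
\[
\Phi(z)=\ell\Big(\frac{1-k_z^K}{\zeta-z}\Big)=\ell\Big(f_z\sum_{j<K}k_z^j\Big).
\]
All words here have length $O(K)$, so (\ref{wordbound}) gives $|\Phi|=O(\eps\ln^2p)$ on $\bar O$. Since $\bar\partial_zk_z=-(\zeta-z)\bar\partial_zf_z$, we have
\[
\bar\partial\Phi(z)=K\,\ell\big(k_z^{K-1}\bar\partial_zf_z\big).
\]
For a free site we have
\[
\frac{\partial g}{\partial x_i}-\Phi(x_i)=\ell\Big(\frac{k_{x_i}^K}{\zeta-x_i}\Big).
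\]
The norm $\|\sk_z^{K-1}\|$ decays faster than any power of $p$, so by (\ref{wordbound}) both expressions are at most $\eps/p$ in modulus. Subtract from $\Phi$ the Cauchy transform of $1_O\bar\partial\Phi$. We obtain a function $\Psi$, holomorphic on $O$, with $|\Psi-\Phi|=O(\eps/p)$.

Finally, let $W(z)=(\theta+z)\Psi(z)-1$. Then $|W|\le(1+\eps)p^{o(1)}$ on $O$. By lemmas~\ref{base} and~\ref{net}, $|W|\le(1+\eps)p^{-1+o(1)}$ on $\mathcal I$. But $W(-\theta)=-1$, so the two-constants theorem gives
\[
1\le(1+\eps)\,p^{-h+o(1)} .
\]
Taking the supremum over $\nu$ and $h$, and recalling that $\gamma>0$, we conclude that $\cR_1\ge p^{2\gamma(\theta_0,c)-o(1)}$.\hfill$\blacksquare$

\end{document}
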